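\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
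\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title[Tails of free rational functions]{Tails of rational functions in free $R$-diagonal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular values of a non-commutative rational function $R$ of free $R$-diagonal operators. If these operators and their inverses have regularly varying tails of index between $-2$ and $0$, we show that every non-constant $R$ has a regularly varying tail. The index is read off from an optimal expansion of $R$ into partial fractions. Operators with finite variance produce a phase transition: each irreducible denominator of $R$ is subcritical, critical or supercritical, and we find the asymptotics of the $S$-transform of $R^*R$ whenever no denominator is critical. The proof rests on a finite-dimensional equation which plays, for rational functions, the role that multiplicativity of the $S$-transform plays for products.
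\end{abstract}
\maketitle

\section{Introduction}

Let $\mu_1,\dots,\mu_n$ be probability measures on $[0,+\infty)$. Their free multiplicative convolution $\mu_1\boxtimes\dots\boxtimes\mu_n$ is the law of $R^*R$ for $R=X_1\cdots X_n$. Here $X_j=U_j|X_j|$, the $U_j$ are Haar unitaries, $|X_j|^2$ has law $\mu_j$, and all the $U_j$ and $|X_j|$ are $*$-free. Operators of this form are called $R$-diagonal. They describe large random matrices whose distribution is invariant under left and right multiplication by unitaries.

Recall that a positive function $f$ is regularly varying with index $\beta$, at $+\infty$ or at $0^+$, if $f(cx)/f(x)\to c^\beta$ for all $c>0$. We write $\bar\mu(x)=\mu((x,+\infty))$. Hazra and Maulik \cite{HM} proved that regularly varying tails add up under free additive convolution powers, as in classical probability. The question for products was posed in \cite{CH}. Ko\l odziejek and Szpojankowski answered it and found a rule with no classical counterpart.

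\begin{thm}[{\cite[Theorem 4.5 and Lemma 7.2]{KS}}]\label{thm:KSintro}
If $\bar\mu_j$ is regularly varying with index $-\alpha_j$, where $\alpha_j\in(0,1)$, then the tail of $\mu_1\boxtimes\dots\boxtimes\mu_n$ is regularly varying with index $-\alpha$, where
\[
\frac1\alpha-1=\sum_{j=1}^n\Big(\frac1{\alpha_j}-1\Big).
\]
A further factor with finite, positive mean does not change the index.
\end{thm}

Sums, products and inverses of free $R$-diagonal operators are $R$-diagonal, and their laws are given by scalar transforms \cite{HL,HS}. One can therefore handle any expression in which each variable occurs once. When a variable is repeated, the parts of the expression are in general not free, and these transforms no longer apply. Inversion brings two further effects. It can create a heavy tail out of bounded operators, and it can cancel heavy tails, as in $X_1(X_1+X_2)^{-1}X_2$.

In this paper we find the rule for general rational functions. By a \emph{rational function} we mean an operator obtained from $X_1,\dots,X_n$ and scalars by finitely many additions, multiplications and inversions in the algebra of affiliated operators. Adjoints are not allowed. We write $\mu_R$ for the law of $R^*R$.

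The $2n$ operators $X_j^{\pm1}$ will be called \emph{letters}. A letter is denoted by $e$ or $X_e$, and we put $\mu_e=\mu_{X_e}$ and $m_e=\int x\,\mu_e(\dd x)$. Throughout the paper we assume the following.
\begin{itemize}
\item[(H)] No $\mu_j$ is a point mass or has an atom at $0$. Each letter is either \emph{light}, meaning that $m_e<+\infty$, or \emph{heavy}, meaning that $m_e=+\infty$ and $\bar\mu_e$ is regularly varying with index $-\alpha_e$, $\alpha_e\in(0,1]$.
\end{itemize}
We set $a_e=1/\alpha_e-1$ for a heavy letter and $a_e=0$ for a light one.

To state the result we need non-commutative partial fractions. Let $V=V_1\oplus\dots\oplus V_n$ be a finite-dimensional graded space, and let $X=\bigoplus_j1_{V_j}\otimes X_j$. A \emph{pencil} is an operator $L=A+BX$ with $A,B\in\End(V)$. We identify $L$ with $g_1Lg_2$ when $g_1,g_2$ are invertible scalar matrices and $g_2$ is graded. The pencil is \emph{irreducible} if $\dim(AV'+BV')>\dim V'$ for every graded subspace $0\ne V'\ne V$. The \emph{fractions} of an invertible pencil are the linear combinations of the entries of $L^{-1}$ and $XL^{-1}$. For $V=V_j=\C$, the fractions of the pencils $1$ and $X_j$ are the affine functions of $X_j$ and of $X_j^{-1}$, respectively. We identify these two pencils with the letters $X_j$ and $X_j^{-1}$.

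\begin{defin}\label{def:phases}
Attach a finite-dimensional space $M_e$ to each light letter, and let $F=\bigoplus_e1_{M_e}\otimes X_e$. Let $T=(T_{ef})$ be an operator on $\bigoplus_eM_e$ with $T_{ef}=0$ for $e=f^{-1}$. Denote by $\rho(T)$ the spectral radius of the map
\[
(K_e)_e\mapsto\Big(\sum_fm_f\,T_{ef}K_fT_{ef}^*\Big)_e,\qquad K_e\in\End(M_e).
\]
The matrix $1-TF$ becomes a pencil when the columns belonging to each $X_j^{-1}$ are multiplied by $X_j$. This pencil is \emph{subcritical} if $\rho(T)<1$ and \emph{critical} if $\rho(T)=1$. An irreducible invertible pencil is \emph{supercritical} if it is not subcritical, not critical and not a heavy letter.
\end{defin}

\begin{defin}\label{def:ell}
Give weight $0$ to the fractions of subcritical pencils, weight $1$ to those of supercritical pencils, and weight $a_e$ to those of a heavy letter $e$. An \emph{expansion} of $R$ is a representation of $R$ as a finite sum of products of such fractions. Its weight is the largest total weight of one of the products. We call $R$ \emph{non-critical} if it has an expansion, and then $\ell(R)$ denotes the infimum of the weights of its expansions.
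\end{defin}

Every rational function is a sum of products of fractions of irreducible pencils (Lemma \ref{lem:partial}). So critical pencils are the only obstruction to the existence of an expansion, and there are none when all letters are heavy. Our main result is the following.

\begin{thm}\label{thm:main}
Let $R\neq0$ be a non-critical rational function.
\begin{enumerate}[(i)]
\item The function $t\mapsto S_{\mu_R}(-t)$ is regularly varying at $0^+$ with index $\ell(R)$. More precisely,
\begin{equation}\label{eq:main}
\frac1{S_{\mu_R}(-t)}\sim\Phi\Big(\frac1{\pi_1(t)},\dots,\frac1{\pi_r(t)}\Big),\qquad t\to0^+.
\end{equation}
Here each $\pi_i$ has the form $t^{k_0}\prod_{e\ \mathrm{heavy}}S_{\mu_e}(-t)^{k_e}$ with non-negative integer exponents, and $\Phi$ is continuous on $[0,+\infty)^r$, homogeneous of degree one and positive away from $0$.
\item If $\ell(R)>0$, then $\bar\mu_R$ is regularly varying with index $-\alpha$, where
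\[
\frac1\alpha-1=\ell(R).
\]
\item If in addition $\bar\mu_e(x)\sim c_ex^{-\alpha_e}$ with $\alpha_e<1$ for every heavy letter, then $\bar\mu_R(x)\sim cx^{-\alpha}$ for some $c>0$.
\end{enumerate}
\end{thm}

\begin{Corollary}
If all $2n$ tails $\bar\mu_e$ are regularly varying with indices in $(-1,0)$, then so is $\bar\mu_R$ for every non-constant rational function $R$.
\end{Corollary}

Thus the rule of Theorem \ref{thm:KSintro} stays exact for dependent factors, provided that it is applied to the best expansion. Each supercritical denominator contributes $1$, whatever the laws of the variables are. The infimum defining $\ell(R)$ is attained, and it can be read off from a normal form of $R$, see Corollary \ref{cor:ell}.

\begin{example}[Phase transition for poles]\label{ex:one}
Let $R=r(X_1)$, where $r$ is an ordinary rational function with poles of orders $p_\infty,p_0\ge0$ at $\infty$ and $0$. Consider the annulus
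\[
1/m_{X_1^{-1}}<|\lambda|^2<m_{X_1},
\]
and assume that $r$ has no pole $\lambda\notin\{0,\infty\}$ on its boundary. If $p\geq0$ is the largest order of a pole inside the annulus, then
\[
\ell(R)=\max\{p_\infty a_{X_1},\ p_0\,a_{X_1^{-1}},\ p\}.
\]
\end{example}

\begin{example}[Cancellation]\label{ex:two}
If all letters are heavy, then
\[
\ell(R)=\begin{cases}
1+2a_{X_3}&\text{for }R=X_3(X_1+X_2)^{-1}X_3,\\
\max\{1,a_{X_1}\}&\text{for }R=X_1(X_1+X_2)^{-1}X_1,\\
1&\text{for }R=X_1(X_1+X_2)^{-1}X_2.
\end{cases}
\]
\end{example}

The tail of an inverse describes small singular values, so our problem is related to the regularity of functions of free variables. Their atoms are well understood \cite{SS,MSY,ACSY}, and H\"older bounds for polynomials are known under finite free Fisher information \cite{BM}. The closest exact result we know is due to Kr\"uger and Renfrew \cite{KR}. For random matrices with a variance profile, they computed the exponent at the origin from the length of the longest chain of indecomposable blocks. Kargin \cite{Kar} gave an algebraic characterization of non-singular matrix semicircular elements. A power tail produced by a critical free equation was found in \cite{BKS}. We know of no earlier result which gives the index, or regular variation, for general rational functions of heavy-tailed free operators.

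We first use operator-valued subordination \cite{Voi,BMS} to express $\mu_R$ through a finite-dimensional problem, in which the $S$-transforms of the $\mu_j$ are evaluated at matrices. We then follow the degeneration of its solution. Here we borrow ideas from the theory of quivers: the link between canonical metrics and semisimplicity \cite{King}, and the slices and local quivers of \cite{Luna,LP}. Weighted filtrations govern degenerating metrics in \cite{HKKP} as well. We do not treat critical pencils, and for $\ell(R)=0$ we obtain the asymptotics of the $S$-transform but not of the tail.

Section \ref{sec:2} collects the background. The finite-dimensional problem is derived in Section \ref{sec:3}, and Section \ref{sec:4} studies its solutions in the absence of input and output. Normal forms are constructed in Section \ref{sec:5}, and the degeneration is described in Section \ref{sec:6}. Theorem \ref{thm:main} is proved in Section \ref{sec:7}. The examples and some further consequences are in Section \ref{sec:8}.

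\section{Preliminaries}\label{sec:2}

All operators are affiliated with a von Neumann algebra $\cN$ with a faithful normal tracial state $\tau$. On matrices over $\cN$, the symbol $\Tr$ denotes the usual trace tensored with $\tau$. We write $\langle a,b\rangle=\Tr(a^*b)$, and $\|\cdot\|$ is the corresponding norm.

\subsection{Transforms}
The $S$-transform of a probability measure $\mu\ne\delta_0$ on $[0,+\infty)$ is determined by
\begin{equation}\label{eq:S}
t=\int\frac{zx}{1+zx}\,\mu(\dd x)\quad\Longleftrightarrow\quad z=\frac{t}{1-t}\,S_\mu(-t),\qquad z>0.
\end{equation}
For a letter $e$ and $t\in(0,1)$ put
\[
s_e(t)=S_{\mu_e}(-t),\qquad \kappa_e(t)=\Big(\frac{(1-t)s_e(t)}{t}\Big)^{1/2}.
\]
The function $s_e$ is continuous and strictly increasing, $s_e(0^+)=1/m_e$, and $s_{e^{-1}}(t)=1/s_e(1-t)$, see \cite{HS,HaM}. Hence
\begin{equation}\label{eq:strict}
m_es_e(t)>1,\qquad m_em_{e^{-1}}>1,\qquad\kappa_{e^{-1}}(t)=1/\kappa_e(1-t).
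\end{equation}

\begin{thm}[{\cite[Theorems 4.5 and 4.7]{KS}}]\label{thm:KS}
Let $a>0$. The tail $\bar\mu$ is regularly varying with index $-1/(1+a)$ if and only if $S_\mu(-t)$ is regularly varying at $0^+$ with index $a$. One of these functions is asymptotic to a multiple of a power if and only if the other is. If $\bar\mu$ is regularly varying with index $-1$, then $S_\mu(-t)$ is slowly varying at $0^+$.
\end{thm}

So under (H) each $s_e$ is regularly varying at $0^+$ with index $a_e$.

\subsection{Pencils and systems}
Let $W=V\oplus V$, and let $\Gamma_X$ be the graph of $X$. Up to the identifications made above, an invertible pencil $A+BX$ is determined by the subspace $\Gamma=\ker[A\ B]$ of $W$. From now on we call any subspace $\Gamma\subset W$ of dimension $\dim V$ a pencil.

Let $\g$ be the algebra of graded endomorphisms of $V$, acting on $W$ as $\varphi\oplus\varphi$. Its invertible elements are called \emph{gauge transformations}. Let $\cD$ be the larger algebra of all $\varphi'\oplus\varphi''$ with $\varphi',\varphi''$ graded, and let $\E\colon\End(W)\otimes\cN\to\cD$ be the trace-preserving conditional expectation. We note two consequences of (H).
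\begin{itemize}
\item[(P1)] An element of $\cD$ maps $\Gamma_X$ into itself if and only if it lies in $\g$.
\item[(P2)] A block diagonal sesquilinear form $b'\oplus b''$ which vanishes on $\Gamma_X$ is zero. Indeed, $b_j'\otimes1+b_j''\otimes X_j^*X_j=0$, and $X_j^*X_j$ is not a scalar.
\end{itemize}

For a graded subspace $V'$ we write $W'=V'\oplus V'$. A pencil is irreducible if and only if $\dim(\Gamma\cap W')<\dim V'$ for all $0\ne V'\ne V$. Applying this to the kernel and the image gives Schur's lemma: a graded map sending one irreducible pencil into another is zero or an isomorphism, and an endomorphism of an irreducible pencil is a scalar.

\begin{lemma}\label{lem:partial}
Every rational function is a finite sum of products of fractions of irreducible invertible pencils.
\end{lemma}
\begin{proof}
By linearization \cite[Chapter 7]{Cohn}, $R$ is an entry of the inverse of an invertible matrix $A_0+\sum_jA_jX_j$. The equations $A_0\xi_1+\sum_jA_jX_j\xi_j=\zeta$ and $\xi_j-\xi_1=0$, $j\ge2$, exhibit $R$ as a fraction of an invertible pencil $L=A+BX$. Since $L$ is injective, $\dim(AV'+BV')\ge\dim V'$ for all graded $V'$. A maximal chain of subspaces with equality makes $L$ block triangular with irreducible diagonal blocks. These blocks are invertible because $\cN$ is finite. Write $L=L_0+C\binom1X$, where $L_0$ is the block diagonal part, and put $F_0=\binom1XL_0^{-1}$. Then $\binom1XL^{-1}=\sum_p(-F_0C)^pF_0$, and the sum is finite.
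\end{proof}

\begin{lemma}\label{lem:neumann}
If $\rho(T)<1$ in Definition \ref{def:phases}, then $1-TF$ is invertible and $F(1-TF)^{-1}=\sum_{p\geq0}F(TF)^p$, with convergence in $L^2$.
\end{lemma}
\begin{proof}
Only reduced words in light letters occur in the series. The powers of $X_e$ are orthogonal by rotation invariance, and $\|X_e^k\|^2=m_e^k$ because $|X_e^k|^2$ has law $\mu_e^{\boxtimes k}$ \cite{HS}. By freeness, distinct reduced words are orthogonal and $\|X_{e_0}\cdots X_{e_p}\|^2=\prod_im_{e_i}$. Hence $\limsup_p\|F(TF)^p\|^{2/p}\le\rho(T)$. The series therefore converges in $L^2$ and in measure, which gives the inverse.
\end{proof}

A \emph{system} with finite-dimensional input and output Hilbert spaces $I$ and $O$ is a subspace
\[
\Sigma=\{(w,\xi,\eta)\in W\oplus I\oplus O:\ [A\ B]w=E\xi,\ \eta=Cw+D\xi\},
\]
where $L=A+BX$ is invertible. Its \emph{transfer function} and its \emph{flux} are
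\[
R_\Sigma=D+C\binom1XL^{-1}E,\qquad t(\Sigma)=\Tr\frac{R_\Sigma^*R_\Sigma}{1+R_\Sigma^*R_\Sigma}.
\]
Both are gauge invariant. We call $\Sigma$ \emph{full} if it projects onto $W$ and $\Sigma\cap W=0$.

For a positive definite $h$ and a subspace $\Gamma$ with inclusion map $\iota$, we write
\[
h_\Gamma^{-1}=\iota(\iota^*h\iota)^{-1}\iota^*.
\]
Thus $h_\Gamma^{-1}h$ is the $h$-orthogonal projection onto $\Gamma$. We use the same notation for $\Gamma_X$.

\subsection{Subordination}
Suppose that $\cN_1,\cN_2$ are free with amalgamation over $\cD$ in a tracial von Neumann algebra, and let $y_i\in\cN_i$ be self-adjoint. By \cite{Voi} (see also \cite{BMS}), for non-real $z$ there are $\omega_i(z)\in\cD$ such that
\begin{equation}\label{eq:sub}
E_{\cN_i}(z+y_1+y_2)^{-1}=(\omega_i(z)+y_i)^{-1},\qquad i=1,2.
\end{equation}
If $y_1,y_2\ge0$, this extends by continuity to $z>0$. In that case $\omega_i(z)\ge z$, because $(z+y_1+y_2)^{-1}\le(z+y_i)^{-1}$.

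\subsection{Quivers}
Our quivers have finitely many \emph{inner} vertices $\sigma$ and two \emph{ports}, a source $I$ and a sink $O$. A representation $Y$ consists of Hilbert spaces $M_\sigma$ and of a matrix $Y_p$ for each arrow $p$. Isomorphisms are changes of basis at the inner vertices. The \emph{series} of $Y$ is the family of products of the $Y_p$ along all paths from $I$ to $O$. We call $Y$ \emph{minimal} if no nonzero subrepresentation of its inner part is killed by all arrows into $O$, and the same holds for the adjoint representation with $I$ in place of $O$. We use two classical facts.
\begin{itemize}
\item[(Q1)] Minimal representations with the same series are isomorphic \cite[Chapter 2]{BR}.
\item[(Q2)] A limit of representations isomorphic to a given one has the same composition factors \cite{LP}.
\end{itemize}

\section{A matrix $S$-transform}\label{sec:3}

In this section we replace the operators $X_j$ by a scalar product on the finite-dimensional space $W$.

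\begin{defin}
Let $\Sigma$ be a system, or a pencil (with $I=O=0$). A positive definite $h\in\cD$ is a \emph{balanced metric} for $\Sigma$ if there is a positive definite $\omega\in\cD$ such that
\begin{equation}\label{eq:bal}
\E\big[(h\oplus1)_\Sigma^{-1}\big]=\E\big[\omega_{\Gamma_X}^{-1}\big]=(h+\omega)^{-1}.
\end{equation}
On the left, $\E$ is applied to the $W$-block.
\end{defin}

The next lemma shows that the laws $\mu_j$ enter only through their $S$-transforms.

\begin{lemma}\label{lem:diag}
Suppose that $\omega>0$ and that the second equality in \eqref{eq:bal} holds. Then, in a suitable graded basis of $V$, there is a diagonal matrix $0<\Theta<1$ such that
\[
(h+\omega)^{-1}h=\Theta\oplus(1-\Theta),\qquad h=\kappa(\Theta)^{-1}\oplus\kappa(\Theta),
\]
where $\kappa=\kappa_{X_j}$ on $V_j$. In particular $h>0$.
\end{lemma}
\begin{proof}
Diagonalize the two blocks $\omega',\omega''$ of $\omega$ simultaneously. This reduces the claim to $V=V_j=\C$. Let
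\[
\theta=\tau\big(\omega''|X_j|^2(\omega'+\omega''|X_j|^2)^{-1}\big).
\]
Then $\E[\omega_{\Gamma_X}^{-1}]=\frac{1-\theta}{\omega'}\oplus\frac\theta{\omega''}$, so $h'=\omega'\theta/(1-\theta)$ and $h''=\omega''(1-\theta)/\theta$. This gives the first formula. By \eqref{eq:S} with $z=\omega''/\omega'$ we get $h''/h'=\kappa(\theta)^2$. Rescaling the basis vector makes $h'h''=1$.
\end{proof}

\begin{thm}\label{thm:bal}
Every full system has a balanced metric $h$ such that $t(\Sigma)$ is the trace of the $O$-block of $(h\oplus1)_\Sigma^{-1}$.
\end{thm}

\begin{remark}\label{rem:HL}
For the pencil $\lambda-X_j$, the balancing condition reduces to $|\lambda|^2S_{\mu_j}(-\theta)=1$. This is the equation in the description of the Brown measure of $X_j$ by Haagerup and Larsen \cite{HL}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
Let $P$ be the projection onto $\Gamma_X$. It lies in the von Neumann algebra generated by $\cD$ and
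\[
H=\begin{pmatrix}0&\tilde X^*\\\tilde X&0\end{pmatrix},\qquad\tilde X=X(1+X^*X)^{-1/2}.
\]
The $\tilde X_j$ are bounded, $*$-free and $R$-diagonal, so their only nonzero cumulants alternate between $\tilde X_j$ and $\tilde X_j^*$ and have even length. Hence the $\End(W)$-valued cumulants of $(Hb_1,\dots,Hb_p,H)$ belong to $\cD$ and depend only on $\E b_1,\dots,\E b_p$. By the criterion of \cite{NSS}, this means that $H$ and $\End(W)$ are free over $\cD$.

Let $q\in\End(W)$ be positive definite with smallest eigenvalue $z$, and let $k>0$. Put $\cC_k=(q+k(1-P))^{-1}$. We apply \eqref{eq:sub} to $y_1=q-z$ and $y_2=k(1-P)$. The two conditional expectations of $\cC_k$ are
\[
(q+h_k)^{-1}\quad\text{and}\quad(\omega_k+k(1-P))^{-1},
\]
with $h_k\ge0$ and $\omega_k\ge z$ in $\cD$. Applying $\E$ to $(q+k(1-P))\cC_k=1$ gives $\E\cC_k=(h_k+\omega_k)^{-1}$.

As $k\to\infty$, the operators $\cC_k$ decrease to $q_{\Gamma_X}^{-1}$, and $\E[q_{\Gamma_X}^{-1}]>0$ because $\E P>0$. So $h_k$ and $\omega_k$ are bounded. For a limit point $(h,\omega)$ we obtain
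\begin{equation}\label{eq:qh}
(\mathrm{id}\otimes\tau)\big[q_{\Gamma_X}^{-1}\big]=(q+h)^{-1},\qquad\E\big[(q+h)^{-1}\big]=\E\big[\omega_{\Gamma_X}^{-1}\big]=(h+\omega)^{-1}.
\end{equation}

Now let $U=\Sigma\cap(I\oplus O)$, with projection $P_U$. Since $\Sigma$ is full, there is an injective map $J\colon W\to(I\oplus O)\ominus U$ such that $\Sigma=\{(w,Jw+u):w\in W,\ u\in U\}$. Take $q=J^*J$. Then
\[
(h\oplus1)_\Sigma^{-1}=\binom1J(q+h)^{-1}\binom1J^*+P_U,
\]
so $h$ is balanced. The graph of $R_\Sigma$ is $J\Gamma_X\oplus U$, and its projection is $Jq_{\Gamma_X}^{-1}J^*+P_U$. The $O$-block of this projection has trace $t(\Sigma)$. The first formula in \eqref{eq:qh} completes the proof.
\end{proof}

\section{Balanced pencils}\label{sec:4}

An irreducible pencil with a balanced metric will be called a \emph{bulk} pencil. We shall see in Section \ref{sec:6} that the invertible bulk pencils are exactly the supercritical ones.

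\begin{lemma}\label{lem:split}
A pencil with a balanced metric is an orthogonal direct sum of bulk pencils.
\end{lemma}
\begin{proof}
Let $G=(h+\omega)^{-1}$ and let $V'$ be a graded subspace. The operator $G'=(h+\omega)_{W'}^{-1}$ is the largest positive operator below $G$ with range in $W'$. It therefore dominates
\[
G_1=\E\big[h_{\Gamma\cap W'}^{-1}\big]\qquad\text{and}\qquad G_2=\E\big[\omega_{\Gamma_X\cap W'}^{-1}\big].
\]
Hence
\[
\dim(\Gamma\cap W')+\dim V'=\Tr(hG_1)+\Tr(\omega G_2)\le\Tr((h+\omega)G')=2\dim V'.
\]
If $\Gamma$ is not irreducible, equality holds for some $0\ne V'\ne V$, and then $G_1=G_2=G'$.

The range $W''=V''_1\oplus V''_2$ of $G-G'$ is the $(h+\omega)$-orthogonal complement of $W'$. Let $\Gamma''$ be the $h$-orthogonal complement of $\Gamma\cap W'$ in $\Gamma$. Since $\E[h_{\Gamma''}^{-1}]=G-G'$, we have $\Gamma''\subset W''$. In the same way $W''$ contains the $\omega$-orthogonal complement of $\Gamma_X\cap W'$ in $\Gamma_X$. This complement has dimension $\dim V-\dim V'$, while $\Gamma_X\cap W''$ has dimension $\dim(V_1''\cap V_2'')$. So $V''_1=V''_2$, and the complement equals $\Gamma_X\cap W''$.

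By (P2), the spaces $W'$ and $W''$ are $\omega$-orthogonal, hence also $h$-orthogonal. Thus \eqref{eq:bal} splits into two equations of the same kind, and we conclude by induction.
\end{proof}

Next we linearize \eqref{eq:bal}. Let $\Gamma$ be a pencil with a balanced metric. We use this metric as the scalar product of $W$, so that $h=1$. Let $\Pi$ be the projection onto $\Gamma$, and put
\[
\cC=\omega_{\Gamma_X}^{-1},\qquad G=(1+\omega)^{-1}=\E\Pi=\E\cC,
\]
\[
\cA=\{\varphi\in\g:\varphi\Gamma\subset\Gamma\},\qquad\cB=\Pi^\perp\g\,\Pi.
\]
Define a self-adjoint operator on $\cD\oplus\cD$ by
\[
\KK(d,b)=\big(\E[\Pi d\Pi]-G(d+b)G,\ \E[\cC b\,\cC]-G(d+b)G\big).
\]
For $N\in\End(W)$, let $\cK N$ be the first component of $\KK^+(\E N,0)$, where $\KK^+$ is the Moore--Penrose inverse. The map $\cK$ is self-adjoint and commutes with $N\mapsto N^*$. We regard $\Hom(\Gamma,\Gamma^\perp)$ as a corner of $\End(W)$.

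\begin{lemma}\label{lem:lin}\
\begin{enumerate}[(i)]
\item $\ker\KK=\{(\varphi,\omega\varphi):\varphi\in\cA\}$, and $\KK(-\varphi,-\omega\varphi)=(\E[\Pi^\perp\varphi\Pi],0)$ for all $\varphi\in\g$.
\item For $N\in\Hom(\Gamma,\Gamma^\perp)$ the equation $\KK(d,b)=(\E N,0)$ is solvable.
\item The Hermitian form $\q(N_1,N_2)=\langle N_1+\cK N_1,N_2\rangle$ on $\Hom(\Gamma,\Gamma^\perp)$ is positive semidefinite, and its null space is $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\varphi\in\g$ we have $\cC\omega\varphi\,\cC=\varphi\,\cC$ by (P1). This gives the second formula in (i).

Suppose now that $\KK(d,b)=(\E N,0)$ with $N\in\Hom(\Gamma,\Gamma^\perp)$. Put $\varphi=-G(d+b)\in\cD$. Then $\E[N-\Pi d\Pi]=-\E[\cC b\,\cC]=\varphi G$. Expanding the squares and using $\cC\omega\cC=\cC$, we find
\begin{align*}
\|N-\Pi d\Pi-\varphi\Pi\|^2&=\|N\|^2+\langle d,N\rangle-\langle d,\varphi G\rangle-\Tr(\varphi^*\varphi G),\\
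\|\omega^{1/2}(\cC b+\varphi)\cC^{1/2}\|^2&=-\langle b,\varphi G\rangle-\Tr(\varphi^*\omega\varphi G).
\end{align*}
Since $d+b=-(1+\omega)\varphi$, adding the two lines gives
\begin{equation}\label{eq:squares}
\|N\|^2+\langle d,N\rangle=\|N-\Pi d\Pi-\varphi\Pi\|^2+\|\omega^{1/2}(\cC b+\varphi)\cC^{1/2}\|^2.
\end{equation}

Assume that this quantity vanishes. Then $N=\Pi^\perp\varphi\Pi$ and $\varphi\,\cC=-\cC b\,\cC$. The second identity gives $\varphi\in\g$ by (P1). Multiplying it by $\cC\omega$ gives $\cC(b+\omega\varphi)\cC=0$. So $b=-\omega\varphi$ by (P2), and then $d=-\varphi$.

The case $N=0$ proves (i). Every $N\in\Hom(\Gamma,\Gamma^\perp)$ is orthogonal to $\cA$, so $(\E N,0)\perp\ker\KK$, which proves (ii). For the same reason, the left side of \eqref{eq:squares} equals $\q(N,N)$ for every solution $(d,b)$. Thus $\q\geq0$, and its null space lies in $\cB$. Conversely, for $N=\Pi^\perp\varphi\Pi\in\cB$ the solution with $d=-\varphi$ gives $\q(N,N)=0$.
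\end{proof}

\begin{Corollary}\label{cor:unique}
The balanced metric of a bulk pencil is unique up to a positive factor.
\end{Corollary}
\begin{proof}
Let $(h,\omega)$ and $(\tilde h,\tilde\omega)$ be two solutions. Their direct sum is a solution for $\Gamma\oplus\Gamma$. Consider the two forms on $W\oplus W$ whose only nonzero block is the upper right one, equal to $\tilde h-h$ and to $\tilde\omega-\omega$. The identity $h_\Gamma^{-1}(\tilde h-h)\tilde h_\Gamma^{-1}=h_\Gamma^{-1}-\tilde h_\Gamma^{-1}$, together with its analogues for $\omega$ and $h+\omega$, shows that this pair lies in $\ker\KK$. By Lemma \ref{lem:lin}(i) and Schur's lemma, $\tilde h-h$ is a multiple of $h$.
\end{proof}

\section{Normal forms}\label{sec:5}

The inner vertices of our quivers will be letters and bulk pencils. We fix one pencil $\sigma$, with a balanced metric, in each equivalence class of bulk pencils. For a letter we use the standard metric on $\C\oplus\C$. Its pencil is one of the two summands, which we call the \emph{large} copy, and the other summand is the \emph{small} copy. The large copy is the second one for $X_j$ and the first one for $X_j^{-1}$. At bulk vertices and at ports we set
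\[
a_\sigma=1,\qquad s_\sigma(t)=t.
\]

A \emph{frame} is a finite orthogonal sum $\Gamma_0=\bigoplus_\sigma\sigma\otimes M_\sigma$ of inner vertices with multiplicity spaces $M_\sigma$. Define $\Pi$, $\cA$ and $\cB$ for $\Gamma_0$ as in Section \ref{sec:4}. Schur's lemma gives $\cA=\bigoplus_\sigma\End(M_\sigma)$. Let
\[
\g_1=\g\ominus\cA,\qquad\cH=\Hom(\Gamma_0,\Gamma_0^\perp)\ominus\cB.
\]
These are $\cA$-bimodules, and $\dim\g_1=\dim\cB$. In a block between a letter and any other vertex, $\Pi^\perp\varphi\Pi$ involves only one of the two components of $\varphi\in\cD$. Hence in such a block
\begin{equation}\label{eq:harm}
N\in\cH\quad\Longleftrightarrow\quad\E N=0.
\end{equation}

Write $\cH=\bigoplus_{\sigma,\sigma'}\cH_{\sigma\sigma'}\otimes\Hom(M_{\sigma'},M_\sigma)$. Between two bulk vertices we equip $\cH$ with the scalar product $\q$, and elsewhere with $\langle\cdot,\cdot\rangle$. On the bulk part, $\cA$ commutes with $\Pi$, $\cC$ and $G$. So $\cK$ is an $\cA$-bimodule map, and $\q$ respects this tensor decomposition. We fix an orthonormal basis of each $\cH_{\sigma\sigma'}$, whose elements are the arrows $\sigma'\to\sigma$. Orthonormal bases of $\sigma^\perp$ and of $\sigma$ give the arrows $I\to\sigma$ and $\sigma\to O$, and there is one arrow $I\to O$.

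\begin{defin}
A \emph{normal form} is a system which is the graph of an operator
\[
Y=\begin{pmatrix}N&v\\u&c\end{pmatrix}\colon\Gamma_0\oplus I\to\Gamma_0^\perp\oplus O
\]
whose \emph{inner block} $N$ belongs to $\cH$. We identify $Y$ with a representation of the quiver above. An element $T\in\cH$ is \emph{admissible} if it is supported on the light letters and $\rho(T)\le1$.
\end{defin}

By \eqref{eq:harm}, the elements of $\cH$ supported on the light letters are exactly the matrices $T$ of Definition \ref{def:phases}. The pencil defined there is the graph of $T$.

An element $\varphi\in\g$ preserves the graph of $N$ if and only if $(\Pi^\perp-N)\varphi(\Pi+N)=0$. Let $P_\cB$ be the orthogonal projection onto $\cB$, and put
\[
\mathcal L_N\varphi=P_\cB\big[(\Pi^\perp-N)\varphi(\Pi+N)\big].
\]

\begin{lemma}\label{lem:trans}
If $T$ is admissible, then $\mathcal L_T\colon\g_1\to\cB$ is bijective.
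\end{lemma}
\begin{proof}
It is enough to prove injectivity. Group the vertices into bulk pencils, heavy letters and light letters. The map $\mathcal L_T$ preserves the resulting nine blocks. On a block which does not involve light letters it is $\varphi\mapsto\Pi^\perp\varphi\Pi$, which is injective on $\g_1$.

Let $\varphi\in\g_1$ lie in one of the other blocks, with $\mathcal L_T\varphi=0$. Put $G=\E\Pi$ and $\Omega=\Pi+T-G$, so that $\E\Omega=0$. By \eqref{eq:harm},
\begin{equation}\label{eq:GO}
(1-G)\varphi G=\E[\Omega\varphi\Omega].
\end{equation}
On heavy letters $\Omega=0$. Between a heavy and a light letter, $\varphi$ can only map $M_e$ to $M_{e^{-1}}$, so \eqref{eq:GO} gives $\varphi=0$.

Three blocks remain. Fix $\eta>0$. Since $\rho(T)\le1$, there are positive definite $B_e$ such that
\[
m_f\sum_eT_{ef}^*B_eT_{ef}\le(1+\eta)B_f
\]
for all light $f$. Define $A_1,A_2\in\cD$ as follows. On the bulk, $A_1=1$ and $A_2=G(1-G)$. On a light letter, $A_1$ is $B_e$ on the small copy, $A_2$ is $(1+\eta)B_e/m_e$ on the large copy, and each vanishes on the other copy. Then $\E[\Omega^*A_1\Omega]\le A_2$, and the range of $\Omega$ lies in the support of $A_1$. With inverses taken on supports, the Cauchy--Schwarz inequality gives, for $\psi\in\cD$,
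\[
|\Tr(\Omega\psi^*\Omega\varphi)|\le\|A_2^{1/2}\psi^*A_1^{-1/2}\|\;\|A_2^{1/2}\varphi A_1^{-1/2}\|.
\]
Together with \eqref{eq:GO} this yields
\begin{equation}\label{eq:CS}
\|A_1^{1/2}(1-G)\varphi GA_2^{-1/2}\|^2\le\|A_2^{1/2}\varphi A_1^{-1/2}\|^2.
\end{equation}

Use the bases of Lemma \ref{lem:diag} on the bulk, and eigenbases of the $B_e$ on the letters. We compare the contributions of a single entry $z$ of $\varphi$ to the two sides. Suppose that $z$ leads from a vector of the letter $e=X_j$, with eigenvalue $\beta$, to a bulk vector with parameter $\theta$. Its contributions are
\[
\frac{m_e\theta^2\kappa_e(\theta)}{(1+\eta)\beta}|z|^2\qquad\text{and}\qquad\frac{\theta(1-\theta)}{\kappa_e(\theta)\beta}|z|^2,
\]
and their ratio is $m_es_e(\theta)/(1+\eta)$. An entry in the opposite direction contributes $\beta\theta\kappa_e(\theta)|z|^2/(1-\theta)$ and $(1+\eta)\beta|z|^2/(m_e\kappa_e(\theta))$, with the same ratio. For $e=X_j^{-1}$ we replace $\theta$ by $1-\theta$. For an entry from $M_e$ to $M_{e^{-1}}$, the ratio is $m_em_{e^{-1}}/(1+\eta)^2$. By \eqref{eq:strict}, all these ratios exceed $1$ when $\eta$ is small. So \eqref{eq:CS} forces $\varphi=0$.
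\end{proof}

\begin{Corollary}\label{cor:rigid}
Let $T,T'$ be admissible elements of two frames. If $N,N'$ belong to the respective spaces $\cH$ and are close enough to $T,T'$, then every gauge equivalence between their graphs is an isomorphism of quiver representations.
\end{Corollary}
\begin{proof}
We work in the direct sum of the frames. Regard the equivalence as an off-diagonal element $\varphi\in\g$. It preserves the graph of $N\oplus N'$, so $\mathcal L_{N\oplus N'}\varphi=0$. This map vanishes on $\cA$, because $\cH$ is a bimodule. It is injective on $\g_1$, by Lemma \ref{lem:trans} and continuity. Hence $\varphi\in\cA$.
\end{proof}

The next lemma shows that a system can be brought to normal form without changing the orders of magnitude of its blocks. We write $Y^\cH$ for $Y$ with its inner block replaced by the orthogonal projection of that block onto $\cH$.

\begin{lemma}\label{lem:fix}
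Let $\varrho_k>0$ be scalar at each vertex. Assume that $\varrho_k\to\varrho$ on $W$, where $\varrho$ is positive at light letters and zero at the other inner vertices. Let the system $\Sigma_k$ be the graph of $\varrho_k^{1/2}Y_k\varrho_k^{1/2}$, where $Y_k\to Y$. Assume that the inner block $N$ of $Y$ has $\E N$ supported in the bulk--bulk block, and that $T=\varrho^{1/2}N\varrho^{1/2}$ is admissible. Then, for large $k$, $\Sigma_k$ is gauge equivalent to a normal form $\varrho_k^{1/2}Y_k'\varrho_k^{1/2}$ with $Y_k'\to Y^\cH$.
\end{lemma}
\begin{proof}
For $\varphi\in\g_1$, let $\varphi_{11},\dots,\varphi_{22}$ be its blocks with respect to $\Gamma_0\oplus\Gamma_0^\perp$, extended by zero to the ports. The gauge transformation $1+\varrho_k^{1/2}\varphi\varrho_k^{1/2}$ replaces $Y_k$ by
\begin{equation}\label{eq:action}
\big(\varphi_{21}+(1+\varphi_{22}\varrho_k)Y_k\big)\big(1+\varrho_k\varphi_{11}+\varrho_k\varphi_{12}\varrho_kY_k\big)^{-1}.
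\end{equation}
We want the $\cB$-component of its inner block to vanish.

By \eqref{eq:harm}, there is $\varphi^0\in\g_1$, supported in the bulk--bulk block, with $\varphi^0_{21}=-P_\cB N$. Since $\varrho\varphi^0=\varphi^0\varrho=0$, expression \eqref{eq:action} equals $Y^\cH$ at $(\varphi^0,\varrho,Y)$, and it is smooth near this point. The derivative of its $\cB$-component with respect to $\varphi$ is
\[
\psi\mapsto P_\cB\big[(\Pi^\perp-N\varrho)\psi(\Pi+\varrho N)\big].
\]
Order the blocks by the number of their light indices. Then this map is triangular, and its diagonal part is conjugate to $\mathcal L_T$. So it is invertible by Lemma \ref{lem:trans}. The implicit function theorem provides solutions $\varphi_k\to\varphi^0$.
\end{proof}

\section{Systems with small flux}\label{sec:6}

We now describe how balanced metrics degenerate when the flux tends to zero. For a representation $Z$, put
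\[
\In_\sigma(Z)=\sum_{p\text{ into }\sigma}Z_pZ_p^*,\qquad\Out_\sigma(Z)=\sum_{p\text{ out of }\sigma}Z_p^*Z_p.
\]

\begin{defin}
A representation $Y$ is \emph{calibrated} if there is a representation $Z$ with $\In_\sigma(Z)=\Out_\sigma(Z)=\vartheta_\sigma>0$ at every inner vertex, such that
\[
Y_p=\vartheta_\sigma^{(a_\sigma-1)/4}\,Z_p\,\vartheta_{\sigma'}^{(a_{\sigma'}-1)/4}\qquad\text{for each arrow }p\colon\sigma'\to\sigma.
\]
There is no factor at the ports. The \emph{flux} of $Y$ is $\Tr\In_O(Z)$.
\end{defin}

\begin{thm}\label{thm:limit}
Let $\Sigma_k$ be full systems with the same spaces $V\ne0$, $I$, $O$, and suppose that $t_k=t(\Sigma_k)\to0$. Along a subsequence, there are numbers $\delta_k\to0^+$ and normal forms $Y_k$ over one frame, gauge equivalent to $\Sigma_k$, with the following properties.
\begin{enumerate}[(i)]
\item The inner blocks of the $Y_k$ converge to an admissible element.
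\item Let $\varrho_k=s_\sigma(\delta_k)^{1/2}$ at each vertex $\sigma$. Then $\varrho_k^{-1/2}Y_k\varrho_k^{-1/2}$ converges to a direct sum $Y^+\oplus Y^0$. The summand $Y^0$ is not connected to the ports, and $Y^+$ is a nonzero calibrated representation with flux $\lim t_k/\delta_k$.
\item If this flux is positive, one may take $\delta_k=t_k$.
\end{enumerate}
\end{thm}

\begin{proof}
We pass to subsequences without further mention. Take $h_k,\omega_k$ from Theorem \ref{thm:bal} and the bases from Lemma \ref{lem:diag}. Let $P_k$ be the $(h_k\oplus1)$-orthogonal projection onto $\Sigma_k$. Then
\begin{equation}\label{eq:EP}
\E P_k=\Theta_k\oplus(1-\Theta_k).
\end{equation}
Since $\dim\Sigma_k=\dim V+\dim I$, both the $O$-block of $P_k$ and the $I$-block of $1-P_k$ have trace $t_k$.

We may assume that $\Theta_k$ converges. Assign a basis vector of $V_j$ to the letter $X_j$ if its entry in $\Theta_k$ tends to $0$, and to the letter $X_j^{-1}$ if it tends to $1$. The remaining basis vectors span a space $V_b$. For a vector $i$ assigned to a letter $e$, let $\theta_i=\theta_{i,k}$ be the distance from its entry to the limit. The diagonal entries of $P_k$ at its small and large copies are $\theta_i$ and $1-\theta_i$. By \eqref{eq:strict}, the corresponding entries of $h_k$ are $\kappa_e(\theta_i)^{-1}$ and $\kappa_e(\theta_i)$.

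We may also assume that the projections $P_k$, written in orthonormal coordinates, converge. The range of the limit contains $I$ and the large copies, and its kernel contains $O$ and the small copies. On $W_b=V_b\oplus V_b$, the matrices $h_k$ and $\omega_k$ have positive definite limits, so the limit projection defines a pencil with a balanced metric there. By Lemma \ref{lem:split} and Corollary \ref{cor:unique}, we have obtained a frame $\Gamma_0$. In this proof $\Pi$ denotes the projection onto $\Gamma_0\oplus I$.

Rescale the letter coordinates by $h_k^{1/2}$. Then $\Sigma_k$ becomes the graph of an operator $Z_k\to0$. The metric becomes $1+d_k$, where $d_k\to0$ is supported on $W_b$, and $\omega_k=\omega+b_k$ on $W_b$ with $b_k\to0$. This rescaling is not a gauge transformation. The system $\Sigma_k$ itself is the graph of
\begin{equation}\label{eq:actual}
\kappa^{1/2}Z_k\kappa^{1/2},
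\end{equation}
where $\kappa$ equals $\kappa_e(\theta_i)$ on both copies of a letter vector $i$, and $1$ elsewhere.

Gauge transformations of $V_b$ act on the triples $(Z^{bb},d,b)$, where $Z^{bb}$ is the bulk--bulk block of $Z$. The tangent space to the orbit of $0$ is
\[
\mathbb T=\{(\Pi^\perp\varphi\Pi,\,-\varphi-\varphi^*,\,-\omega\varphi-\varphi^*\omega)\},
\]
where $\varphi\in\g$ is supported on $W_b$. By the implicit function theorem, after gauge transformations tending to $1$ we may assume that $(Z_k^{bb},d_k,b_k)\perp\mathbb T$ for the real scalar product. Put
\[
\delta_k=\|Z_k\|^2+\|d_k\|^2+\|b_k\|^2.
\]
This is positive because $\Sigma_k$ is full. Let $(Z,d,b)\ne0$ be the limit of $\delta_k^{-1/2}(Z_k,d_k,b_k)$.

Put $\iota_k=\Pi+Z_k$ and $B_k=\iota_k^*(1+d_k)\iota_k$, as operators on $\Gamma_0\oplus I$. In the rescaled coordinates $P_k=\iota_kB_k^{-1}\iota_k^*(1+d_k)$. Therefore
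\begin{equation}\label{eq:first}
\delta_k^{-1/2}(P_k-\Pi)\to Z+Z^\sharp,\qquad Z^\sharp:=Z^*+\Pi d\Pi^\perp.
\end{equation}
The identity $P_k^2=P_k$ then gives
\begin{equation}\label{eq:second}
\delta_k^{-1}\Pi^\perp P_k\Pi^\perp\to ZZ^\sharp,\qquad\delta_k^{-1}\Pi(1-P_k)\Pi\to Z^\sharp Z.
\end{equation}

\smallskip
\textsc{Claim 1.} $\E Z$ is supported in the bulk--bulk block, $d-\cK Z^{bb}-(\cK Z^{bb})^*\in\cA$, and $Z^\cH\neq0$.

By \eqref{eq:EP} and \eqref{eq:first}, the blocks of $\E[Z+Z^*]$ which involve a letter vanish. A letter coordinate lies either in $\Gamma_0$ or in $\Gamma_0^\perp$, so $Z$ and $Z^*$ occupy different entries of these blocks. This proves the first assertion.

Expanding \eqref{eq:bal} on $W_b$ to first order gives
\[
\KK(d,b)=(\E[Z^{bb}+(Z^{bb})^*],0).
\]
The second assertion now follows from Lemma \ref{lem:lin}.

Suppose that $Z^\cH=0$. Then $Z=Z^{bb}=\Pi^\perp\varphi\Pi$ for some $\varphi\in\g$. By Lemma \ref{lem:lin}(i), the triple $(Z,d,b)$ differs from an element of $\mathbb T$ by $(0,\psi,\omega\psi)$, where $\psi=\psi^*\in\cA$. The latter triple lies in $\mathbb T$ as well. As $(Z,d,b)\perp\mathbb T$, we get $(Z,d,b)=0$, a contradiction.

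\smallskip
\textsc{Claim 2.} At every inner vertex, $\In_\sigma(Z^\cH)=\Out_\sigma(Z^\cH)=:\vartheta_\sigma$. At a letter, $\vartheta_e$ is diagonal with entries $\lim\theta_i/\delta_k$. Moreover, $\Tr\In_O(Z^\cH)=\lim t_k/\delta_k$.

Since $d$ is supported on $W_b$, the statements about the letters and about $O$ follow from \eqref{eq:EP} and \eqref{eq:second}.

Let $H\in\cA$ be supported on the bulk. In any gauge, \eqref{eq:EP} gives $\Tr(HP_k)=\Tr_VH=\Tr(H\Pi)$. As $H$ commutes with $\Pi$, \eqref{eq:second} yields
\[
0=\Tr\big(H(ZZ^\sharp-Z^\sharp Z)\big)=\langle Z,[H,Z]\rangle+\langle d,[H,Z^{bb}]\rangle.
\]
We insert the description of $d$ from Claim 1. The term in $\cA$ contributes nothing. Neither does the term $(\cK Z^{bb})^*$, because the bilinear form $\Tr((\cK N_1)N_2)$ is symmetric and invariant under conjugation by invertible elements of $\cA$. What remains says that $Z$ is orthogonal to $[H,Z]$, where the form $\q$ is used on the bulk--bulk block. Since $\q$ vanishes on $\cB$, we may replace $Z$ by $Z^\cH$. In terms of arrows, this reads
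\[
\sum_\sigma\Tr\big(H_\sigma(\In_\sigma(Z^\cH)-\Out_\sigma(Z^\cH))\big)=0,
\]
and $H$ was arbitrary.

\smallskip
Let $\hat Y_k=\varrho_k^{-1/2}\kappa^{1/2}Z_k\kappa^{1/2}\varrho_k^{-1/2}$. Call a letter vector $i$ \emph{negligible} if $\theta_i/\delta_k\to0$.

\smallskip
\textsc{Claim 3.} The $\hat Y_k$ are bounded. Their limit $\hat Y$ has no entries between negligible and other coordinates. On the other coordinates it is obtained from $Z$ by multiplying the rows and columns of each letter $e$ by $\vartheta_e^{(a_e-1)/4}$.

We have $\hat Y_k=\delta_k^{-1/2}\lambda Z_k\lambda$, where $\lambda=1$ outside the letters and
\[
\lambda_i^4=(1-\theta_i)\,\frac{s_e(\theta_i)}{s_e(\delta_k)}\,\frac{\delta_k}{\theta_i}.
\]
The last assertion follows from the regular variation of $s_e$.

The block of $P_k$ between small copies is that of $Z_kB_k^{-1}Z_k^*$, and $B_k\to1$. Therefore, on each $M_e$,
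\begin{equation}\label{eq:row}
(Z_kZ_k^*)_{ee}\le(1+o(1))\,\mathrm{diag}(\theta_i).
\end{equation}
The squared distance from the large copy of $f$ to the graph of $Z_k$ is $\theta_f$, so the corresponding column of $Z_k$ has norm $O(\theta_f^{1/2})$. Set $\theta_i=\delta_k$ for the coordinates outside the letters. Since $s_e$ is increasing and regularly varying, and $\theta_i=O(\delta_k)$, we get
\begin{equation}\label{eq:entry}
|(\hat Y_k)_{if}|\le C\frac{|(Z_k)_{if}|}{(\theta_i\theta_f)^{1/4}}\le C'\min\Big\{\frac{\theta_i}{\theta_f},\frac{\theta_f}{\theta_i}\Big\}^{1/4}.
\end{equation}
This proves the claim.

\smallskip
\textsc{Claim 4.} The sequence $\hat Y_k$ satisfies the assumptions of Lemma \ref{lem:fix}.

In view of Claims 1 and 3, the condition on $\E\hat Y$ has to be checked only for entries from a large copy $f$ of a letter $e$ to a small copy $i$ of $e^{-1}$. For such entries \eqref{eq:EP} gives $(Z_kB_k^{-1})_{if}=0$. Also
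\[
(B_k-1)f=\big(\Pi d_k+Z_k^*(1+d_k)\big)Z_kf.
\]
Hence $(Z_k)_{if}=(Z_kB_k^{-1}(B_k-1))_{if}=O((\delta_k\theta_i\theta_f)^{1/2})$, and \eqref{eq:entry} shows that $\hat Y_{if}=0$.

Let $T_k$ be the light block of \eqref{eq:actual}. It converges to the matrix $T$ of Lemma \ref{lem:fix}. Put $K_e=\mathrm{diag}(\theta_i\kappa_e(\theta_i))>0$. On a light letter, $\kappa^{-1}=(1+o(1))m_eK_e$. So \eqref{eq:row} implies
\[
\sum_fm_f(T_k)_{ef}K_f(T_k)_{ef}^*\le(1+o(1))K_e.
\]
Thus $\rho(T_k)\le1+o(1)$, and $\rho(T)\le1$.

\smallskip
Lemma \ref{lem:fix} now gives normal forms which satisfy (i) and whose rescaled limit is $\hat Y^\cH$. Let $Y^+$ be the part of $\hat Y^\cH$ on the ports and on the ranges of the $\vartheta_\sigma$. Then (ii) follows from Claims 1--3. We used only that $\delta_k^{-1/2}(Z_k,d_k,b_k)$ has a nonzero limit, which gives (iii).
\end{proof}

\begin{Corollary}\label{cor:tri}
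An irreducible invertible pencil is exactly one of the following: a heavy letter, a subcritical pencil, a critical pencil, or a bulk pencil. In particular, it is supercritical if and only if it has a balanced metric.
\end{Corollary}
\begin{proof}
The four cases exclude each other by Corollary \ref{cor:rigid}. To see that one of them occurs, apply Theorem \ref{thm:limit} to the systems with the given pencil, $D=0$, and $E$, $C$ equal to $1/k$ times the identity. They are full, and their transfer functions tend to $0$ in measure. So the pencil is equivalent to the graphs of elements $N_k\in\cH$ which converge to an admissible $T$.

By Corollary \ref{cor:rigid}, the representations $N_k$ are eventually isomorphic to each other. They are simple, since a proper subrepresentation would contradict irreducibility. By (Q2) they are isomorphic to $T$. Hence the frame consists either of light letters only, or of one other vertex with multiplicity one.
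\end{proof}

We finally show that the series of a calibrated representation cannot be rescaled without changing its flux. For $s\in[0,1)$, let $P\#_sQ=P^{1/2}(P^{-1/2}QP^{-1/2})^sP^{1/2}$ be the weighted geometric mean \cite{KA}. If $0<P\le P'$ and $0<Q\le Q'$, then
\begin{equation}\label{eq:mean}
P\#_sQ\le P'\#_sQ',\qquad\ker(P'\#_sQ'-P\#_sQ)\subset\ker(P'-P).
\end{equation}
This is trivial for $s=0$. For $s>0$ we have
\[
P\#_sQ=\frac{\sin\pi s}\pi\int_0^\infty(P^{-1}+xQ^{-1})^{-1}x^{s-1}\,\dd x,
\]
and the integrand is monotone in $(P,Q)$. A vector in the kernel on the left of \eqref{eq:mean} is therefore killed by the difference of the integrands for every $x$, and we let $x\to0$.

Given a calibrated $Y$, put $P_\sigma=Q_\sigma=\vartheta_\sigma^{(1+a_\sigma)/2}$. With $s=a_\sigma/(1+a_\sigma)$, define
\[
P'_\sigma=P_\sigma\#_sQ_\sigma^{-1},\qquad Q'_\sigma=Q_\sigma\#_sP_\sigma^{-1},
\]
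and let $P'_I=1$, $Q'_O=1$. Then $P'_\sigma=Q'_\sigma=\vartheta_\sigma^{(1-a_\sigma)/2}$. Hence, at each inner vertex,
\begin{equation}\label{eq:gram}
P_\sigma=\sum_{p\colon\sigma'\to\sigma}Y_pP'_{\sigma'}Y_p^*,\qquad Q_\sigma=\sum_{p\colon\sigma\to\sigma'}Y_p^*Q'_{\sigma'}Y_p,
\end{equation}
and the flux equals $\sum_{p\colon\sigma'\to O}\Tr(Y_pP'_{\sigma'}Y_p^*)$. These formulas persist under isomorphisms if $P_\sigma$ and $Q_\sigma^{-1}$ are transformed by the same congruence.

\begin{lemma}\label{lem:scale}
Suppose that two minimal calibrated representations have series $f\neq0$ and $\beta f$, where $\beta>1$. Then the second one has strictly larger flux.
\end{lemma}
\begin{proof}
By (Q1) we may assume that the second representation is obtained from the first by multiplying the arrows out of $I$ by $\beta$. Let $(P,Q)$ and $(\tilde P,\tilde Q)$ be the two solutions of \eqref{eq:gram}. Let $c\ge1$ be the smallest number such that $P\le c\tilde P$ and $\tilde Q\le cQ$. Then $P'\le c\tilde P'$ and $\tilde Q'\le cQ'$. Moreover,
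\[
c\tilde P_\sigma-P_\sigma=\sum_{\substack{p\colon\sigma'\to\sigma\\\sigma'\ne I}}Y_p(c\tilde P'_{\sigma'}-P'_{\sigma'})Y_p^*+(c\beta^2-1)\sum_{p\colon I\to\sigma}Y_pY_p^*.
\]
By \eqref{eq:mean}, the kernel of $c\tilde P-P$ is invariant under the adjoints of the inner arrows. It is also killed by the adjoints of the arrows out of $I$. By minimality it is zero.

If $c>1$, the same argument shows that $cQ-\tilde Q>0$, and this contradicts the choice of $c$. Hence $c=1$, $\tilde P>P$ and $\tilde P'>P'$. Since some arrow into $O$ is nonzero, the flux increases strictly.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:7}

Call a normal form with $I=O=\C$ \emph{reduced} if its inner block is isomorphic to representations converging to an admissible $T$ with $\rho(T)<1$. By (Q2), the composition factors of its inner block are those of $T$. So every arrow leaving a non-light vertex lowers the level in a composition series. The quantity $\rho$ is continuous and invariant under isomorphisms. Consequently, a reduced normal form has the following properties for some integer $K$.
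\begin{itemize}
\item[(R1)] The product along any path with more than $K$ visits to non-light inner vertices is zero.
\item[(R2)] The light block has $\rho<1$.
\end{itemize}

The \emph{degree} of a path from $I$ to $O$ is the vector $\mathbf k=(k_\sigma)$ which counts its visits to the non-light inner vertices. Its \emph{weight} is $\sum_\sigma k_\sigma a_\sigma$. Let $w(Y)$ be the largest weight of a path with nonzero product. By (R1), only finitely many degrees occur.

We first relate $w(Y)$ to expansions.

\begin{proposition}\label{prop:alg}
Let $R\neq0$.
\begin{enumerate}[(i)]
\item If $R$ has an expansion of weight $\ell$, then it is the transfer function of a reduced normal form $Y$ with $w(Y)\le\ell$.
\item If $R$ is the transfer function of a reduced normal form $Y$, then it has an expansion of weight at most $w(Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that the vertices of a frame are invertible pencils. Then $\Gamma_X$ is the graph of an operator $F=\bigoplus_\sigma F_\sigma\otimes1_{M_\sigma}$ from $\Gamma_0^\perp$ to $\Gamma_0$. For a letter, $F_e=X_e$. The fractions of $\sigma$ are the affine functions of the entries of $F_\sigma$. The graph of $Y$ has the transfer function
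\[
c+uF(1-NF)^{-1}v.
\]

(i) We separate the constant terms of the fractions and use Corollary \ref{cor:tri}. This writes $R$ as a constant plus a sum of products $\phi_1\cdots\phi_d$ of weight at most $\ell$, with $d\le D$ for some $D$. Here $\phi_i=u_iF(1-T_iF)^{-1}v_i$. The frame of $\phi_i$ is either a single non-light vertex, with $T_i=0$, or it is light, with $\rho(T_i)<1$.

Take the direct sum of all these frames. On it, the product $\phi_1\cdots\phi_d$ is realized by the diagonal blocks $T_i$, the links $v_iu_{i+1}$, the input $v_d$ and the output $u_1$. Let $T$ be the direct sum of all the $T_i$.

Fix $\eta>0$ and let $\zeta\to0^+$. Put $\varrho=\zeta^{a_\sigma+\eta}$ at the non-light inner vertices, and $\varrho=1$ elsewhere. Let $\varrho_i$ be the value of $\varrho$ on the frame of $\phi_i$. We multiply each such frame by a scalar, in such a way that the input is multiplied by $\varrho_d^{1/2}$ and the $i$-th link by $\zeta^\eta(\varrho_i\varrho_{i+1})^{1/2}$. The output is then multiplied by
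\[
\varrho_1^{1/2}\,\zeta^{-(d-1)\eta}(\varrho_1\cdots\varrho_d)^{-1}.
\]
Multiply in addition the output coordinate by $\zeta^{\ell+2D\eta}$. The system becomes the graph of $\varrho^{1/2}Y_\zeta\varrho^{1/2}$, where $Y_\zeta\to T$, so Lemma \ref{lem:fix} applies.

After the factor $\zeta^{\ell+2D\eta}$ is removed, the resulting normal forms are gauge equivalent to each other. By Corollary \ref{cor:rigid}, for small $\zeta$ they are all isomorphic to one reduced normal form $Y$, which does not depend on $\eta$. If a path of $Y$ with weight $w$ has nonzero product, Lemma \ref{lem:fix} shows that $\zeta^{\ell+2D\eta-w}$ stays bounded. So $w\le\ell+2D\eta$, and $\eta$ is arbitrary.

(ii) By (Q2), the bulk vertices of the frame are diagonal blocks in a triangular form of the pencil of $Y$. Hence they are invertible, and so supercritical. Let $T$ now denote the light block of $N$. Let $\tilde F$ be $F$ with its light part replaced by $F(1-TF)^{-1}$. By (R2), the entries of this part are fractions of a subcritical pencil.

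Expand a product of factors $\tilde F$ and $N-T$ by Lemma \ref{lem:neumann}. It becomes a limit in measure of sums over paths. So (R1) shows that $(N-T)\tilde F$ is nilpotent, and
\[
R=c+\sum_{p\ge0}u\tilde F\big((N-T)\tilde F\big)^pv
\]
is a finite sum. Group its terms by degree. By the same expansion, the group of degree $\mathbf k$ vanishes if all paths of degree $\mathbf k$ have zero product. The remaining groups form the required expansion.
\end{proof}

\begin{thm}\label{thm:an}
Let $R\ne0$ be the transfer function of a reduced normal form $Y$. Then \eqref{eq:main} holds with the functions
\[
\pi_{\mathbf k}(t)=\prod_\sigma s_\sigma(t)^{k_\sigma},
\]
where $\mathbf k$ runs over the degrees of the paths with nonzero product. Moreover, $S_{\mu_R}(-t)$ is regularly varying at $0^+$ with index $w(Y)$.
\end{thm}
\begin{proof}
We may assume that $V\neq0$. Let $f_{\mathbf k}$ be the part of the series of $Y$ of degree $\mathbf k$, with each coefficient multiplied by $m_e^{1/2}$ for every visit to a light letter $e$. For $\eps>0$ put
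\[
t(\eps)=\tau\Big(\frac{\eps^2R^*R}{1+\eps^2R^*R}\Big),\qquad\lambda_{\mathbf k}(\eps)=\frac{\eps^2}{t(\eps)\,\pi_{\mathbf k}(t(\eps))}.
\]
By \eqref{eq:S}, with $t=t(\eps)$,
\begin{equation}\label{eq:lambda}
\lambda_{\mathbf k}(\eps)=\frac{S_{\mu_R}(-t)}{(1-t)\pi_{\mathbf k}(t)}.
\end{equation}

To obtain full systems, we enlarge the ports. Let $\Sigma_{\eps,\gamma}$ be the normal form with $I=\C\oplus\Gamma_0^\perp$, $O=\C\oplus\Gamma_0$ and blocks
\[
N,\qquad(v\ \ \gamma1),\qquad\binom{\eps u}{\gamma1},\qquad\eps c\oplus0.
\]
It is full for $\gamma>0$. As $\gamma\to0$, its transfer function tends to $\eps R\oplus0$ in measure. We choose $\gamma=\gamma(\eps)$ so small that
\begin{equation}\label{eq:gamma}
t(\Sigma_{\eps,\gamma})\sim t(\eps),\qquad\gamma\le t(\eps)\prod_\sigma s_\sigma(t(\eps))^K.
\end{equation}
The product is over the non-light vertices of the frame.

\smallskip
\textsc{Claim.} Every sequence $\eps_j\to0$ has a subsequence along which $\lambda(\eps_j)$ converges to some $\lambda\ne0$. The series $\sum_{\mathbf k}\lambda_{\mathbf k}^{1/2}f_{\mathbf k}$, extended by zero to the enlarged ports, is the series of a minimal calibrated representation with flux $1$.

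Apply Theorem \ref{thm:limit} to the systems $\Sigma_{\eps_j,\gamma(\eps_j)}$. Since $Y$ is reduced, Corollary \ref{cor:rigid} shows that the normal forms it provides are eventually isomorphic, as representations, to $\Sigma_{\eps_j,\gamma(\eps_j)}$. Therefore the rescaled limit, and with it $Y^+$, satisfies (R1). By (R2), the map $P\mapsto\sum_pY^+_pP(Y^+_p)^*$, restricted to the light letters, has spectral radius less than $1$.

We show that $Y^+$ is minimal. Suppose that a simple subrepresentation of its inner part is killed by the arrows into $O$. Restrict the second equation in \eqref{eq:gram} to it. If the subrepresentation involves a non-light vertex, then by (R1) it is one-dimensional with zero arrows, and we get $Q=0$ on it. This is impossible. If it is light, then $Q'=Q$ on it, and we get a nonzero fixed point of a map with spectral radius less than $1$. This is impossible too. The adjoint condition follows in the same way from the first equation in \eqref{eq:gram}.

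A nonzero minimal representation has nonzero series. So $Y^+$ has positive flux, and we may take $\delta_j=t(\Sigma_{\eps_j,\gamma(\eps_j)})$. The flux is then $1$.

The rescaling multiplies the product along a path by $\delta_j^{-1/2}$, and by $s_\sigma(\delta_j)^{-1/2}$ for each visit to an inner vertex $\sigma$. By \eqref{eq:gamma}, the entries which involve the additional port coordinates tend to $0$. The remaining entries of degree $\mathbf k$ equal $(1+o(1))\lambda_{\mathbf k}(\eps_j)^{1/2}f_{\mathbf k}$. They converge to the series of $Y^+$, and each $f_{\mathbf k}$ is nonzero. The claim follows.

\smallskip
By the claim, $\lambda(\eps)$ is bounded as $\eps\to0$, and the compact set $\Lambda$ of its limit points does not contain $0$. By Lemma \ref{lem:scale}, each ray from the origin meets $\Lambda$ at most once. So the radial projection maps $\Lambda$ homeomorphically onto a compact subset of the unit sphere. By the Tietze extension theorem, there is a continuous function $\Phi$, homogeneous of degree one and positive away from $0$, which equals $1$ on $\Lambda$. Then $\Phi(\lambda(\eps))\to1$. In view of \eqref{eq:lambda}, this is \eqref{eq:main}.

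The function $\pi_{\mathbf k}$ is regularly varying, and its index is the weight of $\mathbf k$. In the vector $(1/\pi_{\mathbf k}(t))_{\mathbf k}$, the coordinates of weight less than $w(Y)$ are negligible compared with its norm. Replacing $t$ by $xt$ therefore multiplies this vector by $x^{-w(Y)}$, up to a relative error $o(1)$. Since $\Phi$ is homogeneous and uniformly continuous on bounded sets, $S_{\mu_R}(-t)$ is regularly varying with index $w(Y)$.
\end{proof}

\begin{Corollary}\label{cor:ell}
If $R\neq0$ is the transfer function of a reduced normal form $Y$, then $\ell(R)=w(Y)$, and the infimum in Definition \ref{def:ell} is attained.
\end{Corollary}
\begin{proof}
By Theorem \ref{thm:an}, $w(Y)$ depends only on $R$. It is at most $\ell(R)$ by Proposition \ref{prop:alg}(i). By Proposition \ref{prop:alg}(ii), some expansion has weight at most $w(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
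Part (i) follows from Proposition \ref{prop:alg}(i), Theorem \ref{thm:an} and Corollary \ref{cor:ell}. Part (ii) follows from (i) and Theorem \ref{thm:KS}. In case (iii), each $\pi_{\mathbf k}$ is asymptotic to a multiple of a power. By \eqref{eq:main} the same is true of $S_{\mu_R}(-t)$, and we apply Theorem \ref{thm:KS} once more.
\end{proof}

\section{Miscellaneous remarks}\label{sec:8}

\subsection{The examples}
A direct sum of reduced normal forms with common ports is again reduced. Hence $\ell(R_1+R_2)=\max\{\ell(R_1),\ell(R_2)\}$ whenever the two frames have no non-light vertex in common.

In Example \ref{ex:one}, the pencil $\lambda-X_1$ is a bulk pencil for $\lambda$ in the annulus, by Remark \ref{rem:HL}. It is subcritical for $\lambda$ outside the closed annulus. For a frame with a single vertex of dimension one we have $\g=\cA$, so every polynomial in $F_\sigma$ is realized by a reduced normal form. The ordinary partial fraction decomposition of $r$ now gives the stated formula.

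In Example \ref{ex:two}, the pencil
\[
\sigma=\begin{pmatrix}1&1\\X_1&-X_2\end{pmatrix}
\]
is irreducible and invertible, hence supercritical. Both $(X_1+X_2)^{-1}$ and $X_1(X_1+X_2)^{-1}X_2$ are non-constant fractions of $\sigma$. This gives the third line of the example. The second follows from
\[
X_1(X_1+X_2)^{-1}X_1=X_1-X_1(X_1+X_2)^{-1}X_2.
\]
For the first line, the realization of the product used in Proposition \ref{prop:alg} is already a reduced normal form by \eqref{eq:harm}, because $\sigma$ does not involve $X_3$.

\subsection{A universal Cauchy tail}
A non-constant fraction $R$ of a supercritical pencil has a reduced normal form with one vertex and $N=0$. Theorem \ref{thm:an} gives $S_{\mu_R}(-t)\sim c't$. Hence
\[
\tau\big(1_{(x,+\infty)}(|R|)\big)\sim\frac cx
\]
for some $c>0$. The indices and the slowly varying functions of the variables do not affect this rate.

\subsection{Tails at $0^+$}
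If $R$ is invertible, then $R^{-1}$ is again a rational function. If $R^{-1}$ is non-critical and $\ell(R^{-1})>0$, then $x\mapsto\mu_R([0,x))$ is regularly varying at $0^+$ with index $1/(1+\ell(R^{-1}))$.

\subsection{Critical pencils}
The weights of Definition \ref{def:ell} do not describe critical pencils. Let $X$ be a standard circular element, so that the pencil $1-X$ is critical, and let $R=(1-X)^{-1}$. The symmetrized law of $|1-X|$ is the free additive convolution of the semicircle law with $\frac12(\delta_{-1}+\delta_1)$, see \cite{HL}. Hence $y=\tau(\eps(\eps^2+|1-X|^2)^{-1})$ solves $y(\eps+y)^2=\eps$. So $t(\eps)=\eps y\sim\eps^{4/3}$, and $S_{\mu_R}(-t)\sim t^{1/2}$. This exponent lies strictly between the subcritical and the supercritical one.

\begin{thebibliography}{99}
\small
\bibitem{ACSY} O. Arizmendi, G. C\'ebron, R. Speicher and S. Yin, Universality of free random variables: atoms for non-commutative rational functions, arXiv:2107.11507.
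\bibitem{BM} M. Banna and T. Mai, H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information, \emph{J. Funct. Anal.} 279 (2020).
\bibitem{BKS} S. Belinschi, B. Ko\l odziejek and K. Szpojankowski, Free perpetuities I: existence, subordination and tail asymptotics, arXiv:2503.10319.
\bibitem{BMS} S. Belinschi, T. Mai and R. Speicher, Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem, \emph{J. Reine Angew. Math.} 732 (2017).
\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.
\bibitem{CH} S. Chakraborty and R. S. Hazra, Boolean convolutions and regular variation, arXiv:1710.11402.
\bibitem{Cohn} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.
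\bibitem{HL} U. Haagerup and F. Larsen, Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras, \emph{J. Funct. Anal.} 176 (2000).
\bibitem{HaM} U. Haagerup and S. M\"oller, The law of large numbers for the free multiplicative convolution, in \emph{Operator Algebra and Dynamics}, Springer, 2013.
\bibitem{HS} U. Haagerup and H. Schultz, Brown measures of unbounded operators affiliated with a finite von Neumann algebra, \emph{Math. Scand.} 100 (2007).
\bibitem{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, Semistability, modular lattices, and iterated logarithms, \emph{J. Differential Geom.} 123 (2023).
\bibitem{HM} R. S. Hazra and K. Maulik, Free subexponentiality, \emph{Ann. Probab.} 41 (2013).
\bibitem{Kar} V. Kargin, An algebraic characterization of non-singular matrix semicircles, arXiv:2604.23089.
\bibitem{King} A. D. King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math.} 45 (1994).
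\bibitem{KS} B. Ko\l odziejek and K. Szpojankowski, A phase transition for tails of the free multiplicative convolution powers, \emph{Adv. Math.} 403 (2022).
\bibitem{KR} T. Kr\"uger and D. Renfrew, Singularity degree of structured random matrices, arXiv:2108.08811.
\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators, \emph{Math. Ann.} 246 (1980).
\bibitem{LP} L. Le Bruyn and C. Procesi, Semisimple representations of quivers, \emph{Trans. Amer. Math. Soc.} 317 (1990).
\bibitem{Luna} D. Luna, Slices \'etales, \emph{M\'em. Soc. Math. France} 33 (1973).
\bibitem{MSY} T. Mai, R. Speicher and S. Yin, The free field: realization via unbounded operators and Atiyah property, \emph{J. Funct. Anal.} 285 (2023).
\bibitem{NSS} A. Nica, D. Shlyakhtenko and R. Speicher, Operator-valued distributions. I. Characterizations of freeness, \emph{Int. Math. Res. Not.} (2002).
\bibitem{SS} D. Shlyakhtenko and P. Skoufranis, Freely independent random variables with non-atomic distributions, \emph{Trans. Amer. Math. Soc.} 367 (2015).
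\bibitem{Voi} D. Voiculescu, The coalgebra of the free difference quotient and free probability, \emph{Int. Math. Res. Not.} (2000).
\end{thebibliography}

\end{document}
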